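# Sharp large-time norms of wave propagators on $ax+b$ groups and on Iwasawa groups of any rank

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $G=KAN$ be a connected noncompact semisimple Lie group with finite centre, and let $V=\bar N$. Identify $S=VA$ with the symmetric space $G/K$. The distinguished Laplacian of $S$ is $L=-\sum X_j^2$, where $(X_j)$ is an orthonormal basis of left-invariant vector fields. Norms on $S$ refer to the right Haar measure.

Let $\ell=\dim A$, let $d$ be the number of indivisible positive roots, and put
$$\nu=\ell+2d,\qquad \theta=|1/p-1/2|.$$
For $G=SO_0(n+1,1)$, $S$ is the $ax+b$ group $\mathbb R^n\rtimes\mathbb R$, with $\ell=1$ and $\nu=3$.

**Known results.** Let $k_t$ be the convolution kernel of a spectrally localized propagator $\psi(\sqrt L)e^{it\sqrt L}$.

* On $ax+b$ groups, Müller and Thiele [MT] proved $\|k_t\|_1\lesssim t$ and $\|k_t\|_\infty\lesssim1$. Akylzhanov, Kuznetsova, Ruzhansky and Zhang [AKRZ] proved that both bounds are sharp.
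* Müller and Thiele also proved $\|(1+L)^{-\gamma/2}\cos(t\sqrt L)\|_{p\to p}\lesssim t^{2\theta}$ for $\gamma>n\theta$. Wang and Yan reached $\gamma=n\theta$ for $1<p<\infty$ [WY1] and proved a weak type $(1,1)$ bound [WY2]. Damek–Ricci spaces are treated in [MV, WYZ]. All these results have time exponent $2\theta$. Wang, Yan and Zhang [WYZ] suggest $(\nu-1)\theta$ as the exponent in general.
* In higher rank, Kuznetsova and Song [KS] proved $\|k_t\|_1\lesssim t^{(\nu-1)/2}(\log t)^C$ and conjectured that the power of $t$ is optimal. Their pointwise estimates give $\|k_t\|_\infty\lesssim t^{-(\ell-1)/2}(\log t)^d$. They also report an unpublished $L^1$ upper bound of Gadziński, without logarithms, for one particular multiplier.

We determine the order of all these norms, for every $p$ and in every rank.

**Theorem 1.** There is an integer $N_0=N_0(G)$ with the following property. Let $0\not\equiv\psi\in C^{N_0}[0,\infty)$ satisfy $|\psi^{(j)}(r)|\le C(1+r)^{-N_0}$ for $j\le N_0$. Let $m_t(r)$ be one of
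$$\psi(r)e^{itr},\qquad \psi(r)\cos tr,\qquad \psi(r)\frac{\sin tr}{r},$$
and let $k_t$ be the kernel of $m_t(\sqrt L)$. Then, as $t\to+\infty$:

**(a)** For $1<p<\infty$, $\ \|m_t(\sqrt L)\|_{p\to p}\asymp t^{\ell\theta}$. The one exception is the sine case with $\psi(0)\ne0$, where the order is $t^{\max(1,\ell\theta)}$.

**(b)** $\|k_t\|_1\asymp t^{(\nu-1)/2}$. This is also the operator norm on $L^1$ and on $L^\infty$.

**(c)** $\|k_t\|_\infty\asymp t^{-(\ell-1)/2}$.

**Theorem 2.** On $\mathbb R^n\rtimes\mathbb R$, for $1<p<\infty$ and $\gamma>n\theta$,
$$\|(1+L)^{-\gamma/2}e^{it\sqrt L}\|_{p\to p}\asymp\|(1+L)^{-\gamma/2}\cos(t\sqrt L)\|_{p\to p}\asymp t^{|1/p-1/2|}\qquad(t\to+\infty).$$

**What is new.** Part (a) is new already on $ax+b$ groups, where the true exponent is half the previously known one. In every rank, the exponent $(\nu-1)\theta$ is sharp only for $p=1,2,\infty$. Part (b) removes the logarithms of [KS] and proves their conjecture. Part (c) gives the exact decay rate of the kernel. We do not compute $N_0$, and we do not treat the endpoint $\gamma=n\theta$.

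The main tool is Proposition 3, which writes the spherical vector as a sum of intertwining operators applied to rapidly decreasing functions on $V$. It is modelled on Casselman's basis for $p$-adic groups [C]. Its proof uses the Bruhat stratification and divided differences in the style of Demazure and Bernstein–Gelfand–Gelfand.

## 2. Standard facts

Identify $\mathfrak a^*$ with $\mathfrak a$. Let $W$ be the Weyl group, $P=MAN$, and define $\mathsf H(g)$ by $g\in Ke^{\mathsf H(g)}N$. Put $\varpi(\lambda)=\prod\langle\alpha,\lambda\rangle$, the product being over the indivisible positive roots.

We write $\langle x\rangle=1+|x|$, and $\langle v\rangle=\langle\log v\rangle$ for $v\in V$. A smooth function is *tempered* if all its derivatives grow at most polynomially. The symbol $N_1$ denotes an exponent depending only on $G$, which may increase from line to line.

### Spherical analysis

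For these facts see [H, CGHM]. The right Haar measure at $s=ve^H$ is $dv\,dH$, and $L=e^{\rho(H)}(-\Delta_{G/K}-|\rho|^2)e^{-\rho(H)}$. Hence
$$F(\sqrt L)f(s)=\int_S f(ss')k_F(s')\,ds'=\int_S e^{\rho(H+H')}\kappa_F(s^{-1}s')f(s')\,ds',\tag{1}$$
where
$$k_F(s)=e^{\rho(H)}\kappa_F(s),\qquad \kappa_F=C\int_{\mathfrak a}F(|\lambda|)\,\varphi_\lambda\,|\mathbf c(\lambda)|^{-2}d\lambda .$$
We have $|\mathbf c|^{-2}=\varpi^2\mu$, with $\mu$ tempered and $W$-invariant. The norms of $F(\sqrt L)$ on $L^p$ and $L^{p'}$ are equal, and are at most $\|k_F\|_1$. So we may assume $1<p\le2$ throughout.

Kostant's convexity theorem and the identity $\|k_F\|_1=C\int_G|\kappa_F|\varphi_0$ give
$$\|k_F\|_\infty=\sup_{H\in\mathfrak a^+}|k_F(e^H)|,\qquad \|k_F\|_1=\int_{\mathfrak a^+}|k_F(e^H)|\,j(H)\,dH.\tag{2}$$
By the two-sided estimate of $\varphi_0$ in [A], $j(H)\lesssim\varpi(H)$ on $\mathfrak a^+$, and $j(H)\asymp\varpi(H)$ when $\alpha(H)\ge1$ for all $\alpha>0$.

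For regular $\lambda$, as $\min_{\alpha>0}\alpha(H)\to\infty$,
$$e^{\rho(H)}\varphi_\lambda(e^H)=\sum_w\mathbf c(w\lambda)e^{iw\lambda(H)}+o(1).\tag{3}$$

### Principal series

For these facts see [KnS, Sc]. For $\lambda\in\mathfrak a$, let $I_\lambda$ be the Hilbert space of functions on $G$ such that
$$\phi(gme^Hn)=e^{-(i\lambda+\rho)(H)}\phi(g),\qquad \|\phi\|^2=\int_K|\phi|^2=\int_V|\phi|^2<\infty.$$
Left translation gives a unitary representation $\pi_\lambda$. Put $\mathbf 1_\lambda=e^{-(i\lambda+\rho)\circ\mathsf H}$, so that $\varphi_\lambda(g)=\langle\pi_\lambda(g)\mathbf 1_\lambda,\mathbf 1_\lambda\rangle$.

There is a unique unitary intertwiner $\mathcal A(w,\lambda):I_\lambda\to I_{w\lambda}$ taking $\mathbf 1_\lambda$ to $\mathbf 1_{w\lambda}$. A *family* is a choice of $\phi_\lambda\in I_\lambda$ for all regular $\lambda$. The formula $(w\phi)_{w\lambda}=\mathcal A(w,\lambda)\phi_\lambda$ defines an action of $W$ on families. This action commutes with $G$ and fixes $\mathbf 1$.

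Let $\alpha$ be a simple root and $\lambda_\alpha=\langle\lambda,\alpha\rangle/|\alpha|^2$. Write $V=V'V_\alpha$, where $V_\alpha=\exp(\mathfrak g_{-\alpha}+\mathfrak g_{-2\alpha})$ and $V'$ corresponds to the other negative roots. Let $Q$ be the homogeneous dimension of $V_\alpha$. For a certain homogeneous norm $|u|$, real analytic off the identity,
$$\mathcal A(s_\alpha,\lambda)\phi(g)=c_\alpha(\lambda_\alpha)^{-1}\int_{V_\alpha}\phi(gu)\,|u|^{-Q+2i\lambda_\alpha}du,\tag{4}$$
in the sense of analytic continuation. Here $c_\alpha$ is the rank-one $\mathbf c$-function, up to normalization. Both $\tau c_\alpha(\tau)$ and its reciprocal are tempered on $\mathbb R$. The convolution in (4) is unitary on $L^2(V_\alpha)$.

Subtracting the identity for $\mathbf 1_\lambda$, we get for smooth $\phi$ and $k\in K$
$$\mathcal A(s_\alpha,\lambda)\phi(k)=\phi(k)+c_\alpha(\lambda_\alpha)^{-1}\int_{V_\alpha}[\phi(ku)-\phi(k)\mathbf 1_\lambda(u)]\,|u|^{-Q+2i\lambda_\alpha}du.\tag{5}$$
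The integrand is at most $C\|\phi\|_{C^1(K)}\min(|u|^{1-Q},|u|^{-2Q})$ in absolute value.

### Euclidean waves

Let $a$ be supported in a fixed compact subset of $\mathfrak a\setminus\{0\}$. Stationary phase on spheres and radial integration by parts give, for $D$ large,
$$\Big|\int e^{it|\lambda|+i\lambda(H)}a(\lambda)\,d\lambda\Big|\lesssim\|a\|_{C^D}\,\langle t\rangle^{-(\ell-1)/2}\,\langle |t|-|H|\rangle^{-\nu-1}.\tag{6}$$
Fix such a $D$, with $D>\dim V+3$.

## 3. A decomposition of the spherical vector

**Proposition 3.** There is a family $\eta$, defined for all $\lambda\in\mathfrak a$, such that
$$\varpi\,\mathbf 1=\sum_{w\in W}\det(w)\,w\eta,\qquad |\partial_\lambda^\gamma\eta_\lambda(v)|\le C\langle\lambda\rangle^{N_1}\langle v\rangle^{-D}\quad(v\in V,\ |\gamma|\le D).$$

For a simple root $\alpha$, define the divided difference
$$\delta_\alpha\phi=\lambda_\alpha^{-1}(\phi-s_\alpha\phi).$$
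We use three spaces of families.

* $\mathcal M$ is the Schwartz space on $\mathfrak a\times K/M$. Its norms $\|\phi\|_{(m)}$ are the suprema of $\langle\lambda\rangle^j|\partial_\lambda^\gamma\partial_k^\beta\phi_\lambda(k)|$ over $j+|\gamma|+|\beta|\le m$. Each $\pi(g)$ is bounded in each of these norms. By (5), $\delta_\alpha$ acts continuously on $\mathcal M$. For compact $Z\subset G/P$, let $\mathcal M_Z$ be the subspace of families supported in $Z$.
* $\mathcal E$ is the Banach space of families for which $\langle v\rangle^D\partial_\lambda^\gamma\eta_\lambda(v)$ is bounded and continuous on $\mathfrak a\times V$ for all $|\gamma|\le D$.
* For $w\in W$, $\mathcal B_w$ consists of the sums $\sum_{\mathbf i}\delta_{\mathbf i}\eta_{\mathbf i}$ with $\eta_{\mathbf i}\in\mathcal E$. Here $\delta_{\mathbf i}$ runs over the products of at most $\operatorname{length}(w)$ divided differences, including the empty product. The norm is the infimum of $\sum\|\eta_{\mathbf i}\|_{\mathcal E}$.

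The space $\mathcal B_w$ is a quotient of a finite power of $\mathcal E$ by a closed subspace, so it is complete. Convergence in it implies convergence in $I_\lambda$ for every regular $\lambda$. For $a\in A$, the operator $\pi(a)$ is bounded on $\mathcal E$ and commutes with every $\delta_\alpha$. Hence it is bounded on $\mathcal B_w$.

**Lemma 4.** Let $\mathcal D_j$ be finitely many linearly independent left-invariant differential operators on $V_\alpha$. For $\tau\in\mathbb R$ put
$$h_{j,\tau}(u')=\mathcal D_{j}\big(u\mapsto|u^{-1}u'|^{-Q+i\tau}\big)(e).$$
There are functions $h^*_{j,\tau}(u')$, tempered in $(\tau,u')$ and supported in $1\le|u'|\le2$, such that $\big(\int h_{j,\tau}h^*_{j',\tau}\,du'\big)_{j,j'}$ is the identity matrix.

*Proof.* We first show that the $h_{j,\tau}$ are linearly independent on the annulus. Otherwise, by analyticity and separation of degrees, some homogeneous $\mathcal D\neq0$ gives the zero function on $V_\alpha\setminus\{e\}$. Let $\tilde{\mathcal D}$ be the right-invariant operator agreeing with $\mathcal D$ at $e$. Then
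$$\int(\tilde{\mathcal D}f)(u)\,|u|^{-Q+i\tau}du=0\qquad\text{for all } f\in C_c^\infty(V_\alpha\setminus\{e\}).\tag{7}$$

Suppose $\tau\ne0$. The regularized left side of (7) is a distribution in $f$, supported at $e$ and homogeneous of non-real degree. So it vanishes. By left invariance, $\mathcal D$ annihilates the image of $C_c^\infty(V_\alpha)$ under the unitary convolution (4). That image is dense in $L^2$, so $\mathcal D=0$, a contradiction.

Suppose $\tau=0$. Choose a polynomial $f_0$, homogeneous of the same degree as $\mathcal D$, with $\tilde{\mathcal D}f_0=1$. Take $f=f_0\,\chi(R^{-1}\log|u|)$, where $\chi\ge0$ is a nonzero bump function. Then $\tilde{\mathcal D}f=\chi(R^{-1}\log|u|)+O(R^{-1})$, and the support of $f$ has $|u|^{-Q}du$-measure $O(R)$. So the integral in (7) equals $cR+O(1)$ with $c>0$, again a contradiction.

Now let $\zeta$ be smooth, positive on $1<|u'|<2$ and zero elsewhere. The Gram matrix $\Gamma_{jj'}=\int\zeta h_{j,\tau}\overline{h_{j',\tau}}$ is polynomial in $\tau$ and invertible for all real $\tau$. Its inverse is therefore tempered. Take $h^*_{j,\tau}=\zeta\sum_{j'}\overline{h_{j',\tau}}\,(\Gamma^{-1})_{j'j}$. ∎

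Let $\dot w\in K$ represent $w$. The open charts $U_w=\dot wVP/P$ cover $G/P$. In the coordinate $X\mapsto\dot w\exp(X)P$ on $U_w$, write $X=(X_1,X_2)$. Here $X_1$ collects the components in $\mathfrak g_{-\beta}$, $\beta>0$, with $w\beta>0$, and $X_2$ those with $w\beta<0$. The Bruhat cell $O_w=V\dot wP/P$ is the subspace $\{X_2=0\}$.

A one-parameter subgroup of $A$ contracts $U_w$ to $\dot wP$. So every cell meeting $U_w$ has $O_w$ in its closure. In terms of the Bruhat order, this gives
$$U_w\setminus O_w\subset\Omega_w:=\bigcup_{y<w}U_y.$$

**Lemma 5.** For every $w$ and every compact $Z\subset U_w$, the space $\mathcal M_Z$ embeds continuously in $\mathcal B_w$.

*Proof.* We induct on the length of $w$. For $w=e$, clearly $\mathcal M_Z\subset\mathcal E$.

Let $w\ne e$, and choose a simple root $\alpha$ with $w\alpha<0$. Then $ws_\alpha<w$. The induction hypothesis and a partition of unity give:

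$(\ast)$ For compact $Z'\subset\Omega_w$, both the identity and $\delta_\alpha$ map $\mathcal M_{Z'}$ continuously into $\mathcal B_w$.

*Step 1: removing the jet along $O_w$.* Use the coordinates $\dot wv'uP$ on $U_w$, with $v'\in V'$ and $u\in V_\alpha$. Since $w\alpha<0$, we have $O_w\subset\{u=e\}$.

The sets $\dot wv'(V_\alpha\cup\{\dot s_\alpha\})P/P$ are fibres of the projection of $G/P$ onto the partial flag manifold attached to $\alpha$. The added point $\dot wv'\dot s_\alpha P$ lies in $U_{ws_\alpha}$, because $\dot s_\alpha$ normalizes $V'$. Let $\tilde Z$ be the union of the fibres meeting $Z$. Then $\tilde Z$ and $\tilde Z\cap O_w$ are compact, and $\tilde Z\setminus O_w\subset\Omega_w$. By (5), $\delta_\alpha$ preserves $\mathcal M_{\tilde Z}$.

Let $J$ be an integer, to be chosen later. Let $(\mathcal D_j)$ be a basis of the left-invariant operators on $V_\alpha$ of order at most $J$. For $\phi\in\mathcal M_Z$, define $\phi'$ by
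$$\phi'_{s_\alpha\lambda}(\dot wv'u')=-\lambda_\alpha c_\alpha(-\lambda_\alpha)\sum_j(\mathcal D_j\phi_\lambda)(\dot wv')\,h^*_{j,-2\lambda_\alpha}(u').$$
The map $\phi\mapsto\phi'$ is continuous into $\mathcal M$, and $\phi'$ is supported in a fixed compact subset of $\tilde Z\setminus O_w$. So $(\ast)$ applies to $\delta_\alpha\phi'$.

For $|u|<1$, formula (4) gives
$$(\delta_\alpha\phi')_\lambda(\dot wv'u)=\sum_j(\mathcal D_j\phi_\lambda)(\dot wv')\int h^*_{j,-2\lambda_\alpha}(u')\,|u^{-1}u'|^{-Q-2i\lambda_\alpha}du'.$$
By Lemma 4, the family $\phi''=\phi-\delta_\alpha\phi'\in\mathcal M_{\tilde Z}$ vanishes to order $J$ on $\{u=e\}$, hence on $O_w$.

Fix $\zeta\in C_c^\infty(U_w)$ equal to $1$ near $\tilde Z\cap O_w$. It does not depend on $J$. Statement $(\ast)$ applies to $(1-\zeta)\phi''$, so it remains to treat $\zeta\phi''$.

*Step 2: dilating away from $O_w$.* Fix $a\in\exp\mathfrak a^+$. It acts linearly in the coordinate $X$. It contracts $X_1$, and acts on $X_2$ by an expanding diagonal map $\Theta$.

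Let $\chi(X_2)$ be a smooth compactly supported cutoff, equal to $1$ near $0$ and on the projection of $\operatorname{supp}\zeta$. Then
$$\zeta\phi''=\sum_{j\ge0}\phi_j,\qquad \phi_j=[\chi(\Theta^jX_2)-\chi(\Theta^{j+1}X_2)]\,\zeta\phi''.$$
All the families $\pi(a^j)\phi_j$ are supported in one compact subset of $U_w\setminus O_w$, which does not depend on $J$. By $(\ast)$ and the boundedness of $\pi(a^{\pm1})$, there are $m,C_1,C_2$, independent of $J$, such that
$$\|\phi_j\|_{\mathcal B_w}\lesssim C_1^j\,\|\pi(a^j)\phi_j\|_{(m)}\lesssim C_2^j\,\|\phi_j\|_{(m)}.$$
On the support of $\phi_j$ we have $|X_2|\lesssim e^{-cj}$. Taylor's formula therefore gives
$$\|\phi_j\|_{(m)}\le C_J\,C_3^j\,e^{-cj(J-m)}\,\|\phi''\|_{(m+J)},$$
with $c>0$ and $C_3$ independent of $J$. For $J$ large, $\sum_j\|\phi_j\|_{\mathcal B_w}$ is thus bounded by a continuous seminorm of $\phi$. ∎

*Proof of Proposition 3.* By Lemma 5 and a partition of unity, $\mathcal M$ embeds continuously in $\mathcal B_{w_0}$, where $w_0$ is the longest element.

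Choose radial functions $\chi_j(\lambda)$, $j\ge0$, supported in $||\lambda|-j|\le1$, with uniformly bounded derivatives and $\sum\chi_j^2=1$. Then
$$\chi_j\mathbf 1=\sum_{\mathbf i}\delta_{\mathbf i}\eta_{\mathbf i,j},\qquad \|\eta_{\mathbf i,j}\|_{\mathcal E}\lesssim\langle j\rangle^{N_1}.$$
Radial functions commute with the $\delta_\alpha$. Hence $\mathbf 1=\sum_{\mathbf i}\delta_{\mathbf i}\eta_{\mathbf i}$, where $\eta_{\mathbf i}=\sum_j\chi_j\eta_{\mathbf i,j}$ satisfies the required bounds.

Put $\operatorname{Alt}=\sum_w\det(w)w$. Since $\operatorname{Alt}\circ s_\alpha=-\operatorname{Alt}$, for any polynomial $q(\lambda)$ we have
$$\operatorname{Alt}(q\,\delta_\alpha\phi)=\operatorname{Alt}\Big(\frac{q-s_\alpha q}{\lambda_\alpha}\,\phi\Big).$$
The fraction is again a polynomial. Iterating this identity gives
$$|W|\,\varpi\mathbf 1=\operatorname{Alt}(\varpi\mathbf 1)=\operatorname{Alt}\Big(\sum_{\mathbf i} q_{\mathbf i}\eta_{\mathbf i}\Big)$$
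for some polynomials $q_{\mathbf i}$. Take $\eta=|W|^{-1}\sum q_{\mathbf i}\eta_{\mathbf i}$. ∎

## 4. An $L^p$ multiplier estimate

**Proposition 6.** There is $N_2=N_2(G)$ with the following property. If $1<p\le2$ and $F$ is bounded and even with $\operatorname{supp}\hat F\subset[-T,T]$, then
$$\|F(\sqrt L)\|_{p\to p}\le C_p\,T^{\ell\theta}\sup_{r>0}\,r^{\ell\theta}\langle r\rangle^{N_2}|F(r)|.$$

*Proof.* We measure families in $X_q=L^q(V;L^2(\mathfrak a,d\lambda))$. We first claim that
$$\|\langle\lambda\rangle^{-N_1}w\phi\|_{X_q}\le C_q\|\phi\|_{X_q}\qquad(1<q<\infty,\ w\in W).\tag{8}$$
It suffices to treat $w=s_\alpha$. Fix $v'\in V'$. Up to a reflection of $\lambda$, the operator in (8) is then a convolution of $L^2(\mathfrak a)$-valued functions on $V_\alpha$. It is bounded on $L^2$, and its kernel is multiplication by
$$\langle\lambda\rangle^{-N_1}c_\alpha(\lambda_\alpha)^{-1}|u|^{-Q+2i\lambda_\alpha}.$$
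For $N_1$ large, this kernel satisfies the Calderón–Zygmund size and smoothness conditions uniformly in $\lambda$, that is, in operator norm. The Hilbert-valued Calderón–Zygmund theorem [CW1], integrated over $v'$, gives (8).

For $f\in C_c(S)$ put $\pi[f]=\int f(s)e^{\rho(H)}\pi(s)\,ds$ and $\tilde f=\pi[f](\varpi\mathbf 1)$. By (1),
$$\langle F(\sqrt L)f,g\rangle=C\int_V\int_{\mathfrak a}F(|\lambda|)\,\mu(\lambda)\,\tilde f_\lambda(v)\,\overline{\tilde g_\lambda(v)}\,d\lambda\,dv.\tag{9}$$
Proposition 3 gives $\tilde f=\operatorname{Alt}(\pi[f]\eta)$. The substitution $s=ve^Hu^{-1}$, for which $ds=e^{-2\rho(H)}du\,dH$, gives
$$(\pi[f]\eta)_\lambda(v)=\int_V\eta_\lambda(u)\int_{\mathfrak a}f(ve^Hu^{-1})\,e^{i\lambda(H)}dH\,du.$$

We apply two Euclidean inequalities to the inner integral:
$$\||\lambda|^{-\ell\theta}\hat h\|_2\le C_p\|h\|_p,\qquad \|\hat h\|_2\lesssim|\mathcal Q|^\theta\|h\|_{p'}\quad\text{if }\operatorname{supp}h\subset\mathcal Q.$$
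The first is the Hardy–Littlewood–Sobolev inequality. The second follows from Plancherel's theorem and Hölder's inequality.

Right translation by $u^{-1}$ is an isometry of every $L^q(S)$ and preserves the coordinate $H$. Also $\langle u\rangle^{-D}$ is integrable. So Minkowski's inequality and (8) yield
$$\big\||\lambda|^{-\ell\theta}\langle\lambda\rangle^{-N_1}\tilde f\big\|_{X_p}\lesssim\|f\|_p,\qquad \|\langle\lambda\rangle^{-N_1}\tilde g\|_{X_{p'}}\lesssim|\mathcal Q|^\theta\|g\|_{p'},$$
whenever $g$ is supported in $V\exp\mathcal Q$.

By (9), the asserted bound holds for $1_{V\exp\mathcal Q}F(\sqrt L)$, for every cube $\mathcal Q\subset\mathfrak a$ of side $T$. By finite propagation speed, $k_F$ is supported in $|H|\le T$. So this operator only involves the values of $f$ on $V\exp(3\mathcal Q)$. Sum the $p$-th powers over a tiling of $\mathfrak a$ by such cubes. ∎

**Corollary 7.** Let $t\ge1$ and $\omega(r)=(t^{-1}+|r|)^{\ell\theta}\langle r\rangle^{N_2}$. If $F$ is even and $|F^{(j)}|\le t^j/\omega$ for $j\le\ell$, then $\|F(\sqrt L)\|_{p\to p}\lesssim t^{\ell\theta}$.

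*Proof.* Let $F_T=F*T\Phi(T\cdot)$, where $\hat\Phi\in C_c^\infty(-1,1)$ is even and equal to $1$ near $0$. We have $\omega(r)\le\langle t(r-r')\rangle^{C}\omega(r')$. So Taylor's formula gives $|F-F_T|\lesssim(t/T)^\ell/\omega$ for $T\ge t$. Apply Proposition 6 to each term of
$$F=F_t+\sum_{j\ge0}(F_{2^{j+1}t}-F_{2^jt}).$$
The total is at most $C\sum_j(2^jt)^{\ell\theta}2^{-j\ell}\lesssim t^{\ell\theta}$. ∎

## 5. The upper bounds in Theorem 1

### A kernel formula valid up to the walls

A change of variables on $V$ gives
$$\langle\pi_\lambda(e^H)\eta_\lambda,\mathbf 1_\lambda\rangle=e^{(i\lambda-\rho)(H)}a(\lambda,H),\qquad a(\lambda,H)=\int_V\eta_\lambda(u)\,e^{(i\lambda-\rho)(\mathsf H(e^Hue^{-H}))}du.$$
Hence, by Proposition 3,
$$\varpi(\lambda)\,e^{\rho(H)}\varphi_\lambda(e^H)=\sum_w\det(w)\,a(w\lambda,H)\,e^{iw\lambda(H)}.\tag{10}$$

On $V$ we have $\rho(\mathsf H(v))\ge0$ and $|\mathsf H(v)|\lesssim1+\log\langle v\rangle$. For $H\in\mathfrak a^+$, conjugation by $e^H$ contracts $V$. Therefore $|\partial_\lambda^\gamma a|\lesssim\langle\lambda\rangle^{N_1}$ for $|\gamma|\le D$, uniformly in $H\in\mathfrak a^+$.

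As $\min_{\alpha>0}\alpha(H)\to\infty$, dominated convergence gives $a(\lambda,H)\to\int_V\eta_\lambda$, locally in $C^D$. Comparing (10) with (3) identifies this limit as $\varpi(\lambda)\mathbf c(\lambda)$.

Inserting (10) into the formula for $\kappa_F$, we obtain, with $b=C\varpi\mu a$,
$$k_F(e^H)=\int_{\mathfrak a}F(|\lambda|)\,e^{i\lambda(H)}\,b(\lambda,H)\,d\lambda,\qquad |\partial_\lambda^\gamma b|\lesssim|\lambda|^{d-|\gamma|}\langle\lambda\rangle^{N_1},\tag{11}$$
for $H\in\mathfrak a^+$ and $|\gamma|\le D$. In the limit above, $b(\lambda,H)\to b_\infty(\lambda)=C\,\mathbf c(-\lambda)^{-1}$ with $C\neq0$.

A *block* is a function $F(r)=g(r/R)e^{i\tau r}$ with $\operatorname{supp}g\subset[1/2,2]$. For a block, (11), (6) and rescaling give
$$|k_F(e^H)|\lesssim\|g\|_{C^D}\langle R\rangle^{N_1}R^{\ell+d}\langle R\tau\rangle^{-(\ell-1)/2}\langle R|\tau|-R|H|\rangle^{-\nu-1}.\tag{12}$$
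By (2), it follows that
$$\|k_F\|_1\lesssim\|g\|_{C^D}\langle R\rangle^{N_1}\langle R\tau\rangle^{(\nu-1)/2}.\tag{13}$$

### Summing the blocks

Let $t\ge1$ and take $N_0$ sufficiently large. Put $\varepsilon=1$ in the sine case and $\varepsilon=0$ otherwise. Then $m_t$ is a sum, over dyadic $R$, of blocks with $\tau=\pm t$ and
$$\|g\|_{C^D}\lesssim R^{-\varepsilon}\langle R\rangle^{D-N_0}.$$
Summing (12) proves the upper bound in (c).

Next write $m_t=m_t^0+m_t^\infty$ with $m_t^0(r)=\chi(tr)m_t(r)$, where $\chi$ is a smooth cutoff equal to $1$ on $[0,1]$ and supported in $[0,2]$. The function $m_t^0(r)-m_t(0)e^{-t^2r^2}$ is a sum of dyadic blocks with $\tau=0$ and
$$\|g\|_{C^D}\lesssim t^\varepsilon\min\big(Rt,(Rt)^{-N_1-1}\big).$$
The heat kernel has $L^1$ norm one, so (13) gives
$$\|k_{m_t^0}\|_1\lesssim t^\varepsilon.\tag{14}$$

*Part (b).* The function $m_t^\infty$ involves only blocks with $R\gtrsim1/t$. By (13),
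$$\|k_{m_t^\infty}\|_1\lesssim\sum_{R\gtrsim1/t}R^{-\varepsilon}(Rt)^{(\nu-1)/2}\langle R\rangle^{N_1+D-N_0}.$$
With (14), this proves the upper bound unless $\varepsilon=1$ and $\nu=3$.

In that case $\ell=1$, and
$$2i\,k_t(e^H)=h(H+t)-h(H-t),\qquad h(u)=\int e^{i\lambda u}B(\lambda)\,d\lambda,\qquad B(\lambda)=\psi(|\lambda|)\frac{b(\lambda,H)}{\lambda}.$$
The distributions $B$, $\lambda B$, $B''$ and $(\lambda B)'''$ are finite measures, uniformly in $H$. So $|h(u)|\lesssim\langle u\rangle^{-2}$ and $|h'(u)|\lesssim\langle u\rangle^{-3}$. Hence $|k_t(e^H)|\lesssim\langle H-t\rangle^{-2}$ for $H>0$, and $|k_t(e^H)|\lesssim tH^{-3}$ for $H\ge2t$. Now (2) gives $\|k_t\|_1\lesssim t$.

*Part (a).* For $j\le\ell$,
$$|(m_t^\infty)^{(j)}(r)|\lesssim t^j(t^{-1}+r)^{-\varepsilon}\langle r\rangle^{-N_0}\lesssim t^{\max(\varepsilon-\ell\theta,\,0)}\,t^j/\omega(r).$$
Corollary 7 and (14) give $\|m_t(\sqrt L)\|_{p\to p}\lesssim t^{\max(\varepsilon,\ell\theta)}$. In the sine case with $\psi(0)=0$, we instead apply the case $\varepsilon=0$ to $\psi(r)/r$.

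## 6. The lower bounds in Theorem 1

In the sine case with $\psi(0)\ne0$, duality and interpolation give
$$\|m_t(\sqrt L)\|_{p\to p}\ge\|m_t(\sqrt L)\|_{2\to2}\ge|\psi(0)|\,t.$$

For the other lower bounds, choose $0\ne g\in C_c^\infty(0,\infty)$ supported where $\psi\ne0$. By (13), the multipliers $g/\psi$ and $rg/\psi$ have integrable kernels. Since $k_{F_1F_2}=F_1(\sqrt L)k_{F_2}$, it suffices to treat
$$F_t(r)=g(r)(e^{itr}+\varsigma e^{-itr}),\qquad \varsigma\in\{0,1,-1\}.$$

For smooth $a$, put $J_t[a](H)=\int F_t(|\lambda|)a(\lambda)e^{i\lambda(H)}d\lambda$. Stationary phase on spheres gives
$$t^{(\ell-1)/2}J_t[a]\big((t+u)\omega\big)\longrightarrow\Phi_a(\omega,u)\tag{15}$$
as $t\to\infty$, uniformly for $|\omega|=1$ and bounded $u$. Here, with a constant $c\neq0$,
$$\Phi_a(\omega,u)=\int_0^\infty g(r)\,r^{(\ell-1)/2}\big[c\,a(-r\omega)e^{-iru}+\varsigma\bar c\,a(r\omega)e^{iru}\big]dr.$$
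The two terms have spectra in opposite half-lines. So $\Phi_a(\omega,\cdot)\not\equiv0$ whenever $a(-r\omega)\ne0$ on $\operatorname{supp}g$.

### Parts (b) and (c)

By (11) and (6), for every unit vector $\omega\in\mathfrak a^+$,
$$t^{(\ell-1)/2}k_{F_t}(e^{(t+u)\omega})\to\Phi_{b_\infty}(\omega,u).$$
The limit is continuous. It is not identically zero, because $b_\infty$ does not vanish at regular points. This proves (c). By (2) and Fatou's lemma in the variables $(\omega,u)$,
$$\|k_{F_t}\|_1\gtrsim t^{-(\ell-1)/2}\,t^{d}\,t^{\ell-1}=t^{(\nu-1)/2},$$
which proves (b).

### Part (a)

We let one wave reflect off a family of potential walls, so that the reflected fronts fill a set of volume about $t^\ell$.

Fix a simple root $\alpha$, and rescale the metric so that $|\alpha|=1$. Use orthonormal coordinates $H=(x,z)\in\mathbb R\times\mathbb R^{\ell-1}$ with $x=-\alpha(H)$, and dual coordinates $\lambda=(\sigma,\zeta)$. Let $y:V\to\mathbb R$ be the homomorphism given by the coordinate along a unit vector of $\mathfrak g_{-\alpha}$. For $\tau\in\mathbb R$, the formula
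$$\Pi_\tau(v'e^{H'})h(H)=\exp\big(ie^{x-\tau}y(v')\big)\,h(H+H')$$
defines a unitary representation of $S$ on $L^2(\mathfrak a)$. It takes $L$ to $\mathcal H_\tau=-\Delta_{\mathfrak a}+e^{2(x-\tau)}$, and
$$T_\tau:=\Pi_\tau(k_{F_t})=F_t(\sqrt{\mathcal H_\tau}).$$
Indeed, this identity holds for heat multipliers. It extends by uniform approximation, since amenability of $S$ gives $\|\Pi_\tau(k_F)\|\le\sup|F|$.

*Transference* (compare [CW2]). We claim that for $h\in C_c^\infty(\mathfrak a)$,
$$\Big\|\Big(\int_{t/4}^{3t/4}|T_\tau h|^2d\tau\Big)^{1/2}\Big\|_{L^p(\mathfrak a)}\le t^{1/2}\,\|F_t(\sqrt L)\|_{p\to p}\,\|h\|_p.\tag{16}$$
Fix $0\neq\chi\in C_c(V)$ and $a\in\exp\mathfrak a^+$, and put
$$f_{\tau,j}(ve^H)=\chi(a^jva^{-j})\exp\big(ie^{-\tau}y(v)\big)\,h(H).$$
The modulus of $f_{\tau,j}$ does not depend on $\tau$. By (1) and dominated convergence, as $j\to\infty$,
$$|F_t(\sqrt L)f_{\tau,j}(a^{-j}va^{j}e^H)|\to|\chi(v)|\,|T_\tau h(H)|.$$
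By the Marcinkiewicz–Zygmund theorem, $F_t(\sqrt L)$ has the same norm on $L^p(S;L^2(d\tau))$ as on $L^p(S)$. Apply this to $(f_{\tau,j})_\tau$, change variables in $v$, and use Fatou's lemma. This gives (16).

*Reflection.* The Kontorovich–Lebedev transform diagonalizes $-\partial_x^2+e^{2x}$. Its Plancherel measure is $d\sigma/2\pi$ on $\sigma>0$, for the eigenfunctions
$$\frac{2^{1+i\sigma}}{\Gamma(-i\sigma)}K_{i\sigma}(e^x)=e^{i\sigma x}+\mathfrak s(\sigma)e^{-i\sigma x}+O(e^{2x})\qquad(x\le0).$$
Here $\mathfrak s(\sigma)=4^{i\sigma}\Gamma(i\sigma)/\Gamma(-i\sigma)$. This function is smooth and unimodular on $\mathbb R$, and $\mathfrak s(-\sigma)=\overline{\mathfrak s(\sigma)}$.

Fix $h\in C_c^\infty(\mathfrak a)$ with $\hat h(\lambda)\ne0$ for $|\lambda|\in\operatorname{supp}g$. For $\tau\in[t/4,3t/4]$ and $|H|\le t/8$, the spectral expansion gives
$$(2\pi)^\ell\,T_\tau h(x,z)=J_t[\hat h](x,z)+J_t[\mathfrak s\hat h](2\tau-x,z)+O(e^{-t/4}).$$
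By (6), the first term is $O(t^{-(\ell-1)/2-\nu-1})$.

By (15), there are $u_0$ and $\delta>0$ such that, for large $t$,
$$|J_t[\mathfrak s\hat h]((t+u)\omega)|\gtrsim t^{-(\ell-1)/2}\qquad\text{if } |u-u_0|\le\delta \text{ and } |\omega-(1,0)|\le\delta.$$
Let $c>0$ be small and $|H|\le ct$. Then $(2\tau-x,z)$ has this form for all $\tau$ in a subinterval of $[t/4,3t/4]$ of length at least $\delta$.

So the left side of (16) is at least a constant times $t^{\ell/p-(\ell-1)/2}$. Therefore $\|F_t(\sqrt L)\|_{p\to p}\gtrsim t^{\ell(1/p-1/2)}$. Theorem 1 is proved. ∎

## 7. Proof of Theorem 2

The lower bounds follow from Section 6, which used $\psi$ only on a compact interval. Theorem 1(a) gives the upper bound for the low frequencies. By dyadic decomposition, it remains to prove that for $\Lambda,t\ge2$ and $1<p\le 2$,
$$\|T\|_{p\to p}\lesssim B^{2\theta}t^\theta,\qquad T=g(\sqrt L/\Lambda)e^{it\sqrt L},\qquad B=\Lambda^{n/2}\log\Lambda.\tag{17}$$
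Here $g$ ranges over a bounded set of smooth functions supported in $[1/2,2]$.

*Kernel bounds.* Use the group law $(x,y)(x',y')=(x+x',y+e^xy')$. The kernel of $T$ is $k(x,y)=e^{-nx/2}\kappa(R)$, where $\cosh R=\cosh x+\frac12e^{-x}|y|^2$. For every $M$,
$$|\kappa(R)|+\Lambda^{-1}|\kappa'(R)|\le C_M\,\Lambda^{n/2+1}e^{-nR/2}\langle\Lambda(R-t)\rangle^{-M}.\tag{18}$$
For $R\ge1$, this is the Müller–Thiele estimate [MT]. The symbol expansions that give it, including the derivative, are restated in [WY2, §3]. For $R\le1$, it follows by integration by parts in $\lambda$, since $\varphi_\lambda(R)$ and its $R$-derivative are superpositions of $e^{i\lambda u}$ and $\lambda e^{i\lambda u}$ with $|u|\le1$.

Split $k=\sum_{m\ge0}k^m$ by smooth cutoffs to $|R-m|\le1$, and write $k_x=k(x,\cdot)$. The function $k^m$ is supported where $|x|\le m+1$ and $|y|\lesssim e^{(x+m)/2}$. We have $|\nabla_yR|\lesssim e^{-(x+R)/2}$. For radial integration in $y$,
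$$dy=C\,e^{nx/2}(\cosh R-\cosh x)^{n/2-1}\sinh R\,dR.$$
So (18) gives, for every interval $I$ of length one,
$$\int_I\Big(\|k_x^m\|_1+\Lambda^{-1}e^{(x+m)/2}\|\nabla_y k_x^m\|_1\Big)dx\lesssim\Lambda^{n/2}\langle m-t\rangle^{-3}.\tag{19}$$
Moreover, $\int k_x\,dy$ is the kernel of the same multiplier of $-\partial_x^2$ on $\mathbb R$. Its $L^1(dx)$ norm is $O(1)$.

*Frequency localization in $y$.* Let $\hat\Phi\in C_c^\infty(\mathbb R^n)$ equal $1$ near $0$. Let $\Phi_\sigma$ denote convolution in $y$ with $e^{-n\sigma}\Phi(e^{-\sigma}\cdot)$. Then
$$\|\Phi_\sigma k_x\|_1\lesssim\Big|\int k_x\,dy\Big|+\sum_m\min\big(1,e^{(x+m)/2-\sigma}\big)\|k^m_x\|_1,$$
$$\|(1-\Phi_\sigma)k_x\|_1\lesssim\sum_m\min\big(\|k_x^m\|_1,\ e^\sigma\|\nabla_y k_x^m\|_1\big).$$
Summing over unit intervals with (19), we get
$$\int_{x\le2\sigma-t}\|\Phi_\sigma k_x\|_1\,dx+\int_{x\ge2\sigma-t}\|(1-\Phi_\sigma)k_x\|_1\,dx\lesssim B.$$
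By (19) again, the region $|x|\ge t$ contributes $O(\Lambda^{n/2})$ to $\|k\|_1$, and so does any $x$-interval of length two. Hence the following three functions have $L^1(S)$ norm $O(B)$:
$$(\Phi_\sigma-\Phi_{\sigma+1})k\ \ (\sigma\in\mathbb R),\qquad \Phi_\sigma k\ \ (\sigma\ge t),\qquad (1-\Phi_\sigma)k\ \ (\sigma\le0).\tag{20}$$

*One slab.* Consider functions $f$ supported in the slab $0\le x\le t$. Put $J=\lceil2t\rceil$ and $P_j=\Phi_j-\Phi_{j+1}$, and write
$$1=(1-\Phi_0)+\sum_{0\le j<J}P_j+\Phi_J.$$
Left translation to height $x_0$ replaces $\sigma$ by $\sigma-x_0$. So by (20), each of these $J+2$ operators, composed with $T$, has $L^1$ norm $O(B)$ on such functions. Each has $L^2$ norm $O(1)$, and therefore $L^p$ norm $O(B^{2\theta})$.

Let $\tilde P_j$ be Littlewood–Paley projections in $y$ with $P_j\tilde P_j=P_j$. They commute with $T$ and preserve the slab. The Littlewood–Paley inequalities for $1<p\le2$ and Hölder's inequality give
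$$\begin{aligned}\Big\|\sum_{0\le j<J}P_jTf\Big\|_p&\lesssim\Big(\sum_{0\le j<J}\|P_jT\tilde P_jf\|_p^p\Big)^{1/p}\\&\lesssim B^{2\theta}J^\theta\,\Big\|\Big(\sum_j|\tilde P_jf|^2\Big)^{1/2}\Big\|_p\lesssim B^{2\theta}t^\theta\|f\|_p.\end{aligned}$$
This proves (17) on this slab and, by left invariance, on every slab of width $t$.

*Summing the slabs.* By (18), the part of $k$ with $|x|>2t$ has $L^1$ norm $O(1)$. The remaining part maps each slab into a bounded number of neighbouring slabs. Summing $p$-th powers over the slabs proves (17). ∎

**Remark.** On $ax+b$ groups, the order $t^\theta$ for the exponential and cosine propagators also holds under the $C^2$ hypothesis of [AKRZ]. For such $\psi$, the function $(1+r^2)^{n/4}\psi(r)$ extends to an element of $H^2(\mathbb R)$, whose Fourier transform is integrable against $\langle\tau\rangle^{1/2}$. Fourier inversion and Theorem 2, with [MT] for bounded times, give the upper bound. The same argument shows that $(g/\psi)(\sqrt L)$ is bounded on $L^p$, so Section 6 gives the lower bound.
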